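\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ob}{\bar{1}}
\newcommand{\oW}{\overline{W}}
\newcommand{\oBox}{\overline{\Box}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}

\title[CR Paneitz operator without Heisenberg calculus]{Spectrum of the CR Paneitz operator\\ without Heisenberg calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takeuchi proved that the CR Paneitz operator on a closed strictly pseudoconvex CR three-manifold is essentially self-adjoint, that its non-zero spectrum is discrete with smooth eigenfunctions, and that it has infinitely many negative eigenvalues on the Rossi sphere.
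We give short proofs of these three theorems.
The first two follow from the fact that the operator gains two derivatives on its own range, which we derive from an energy estimate for first-order operators.
The third follows from the sign of a determinant.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{CR Paneitz operator} $P$ is a fourth-order differential operator on a pseudo-Hermitian three-manifold, and its sign is tied to embeddability \cite{CCY,Tak20}.
It is not hypoelliptic, so even its basic spectral properties require an argument.
Hsiao \cite{Hsi} established them for embeddable manifolds.
Takeuchi \cite[Theorems 1.1 and 1.2]{Tak24} then proved the next two theorems, in which $(M,T^{1,0}M,\theta)$ is any closed pseudo-Hermitian three-manifold, embeddable or not.

\begin{theorem}\label{thm:sa}
The operator $P$ with domain $C^\infty(M)$ is essentially self-adjoint in $L^2(M)$.
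In other words, $P$ is self-adjoint on $\{u\in L^2(M) : Pu\in L^2(M)\}$.
\end{theorem}

We write $\Spec P$ for the spectrum of this self-adjoint operator.

\begin{theorem}\label{thm:spec}
Every non-zero point of $\Spec P$ is isolated in $\Spec P$ and is an eigenvalue.
Its eigenspace has finite dimension and lies in $C^\infty(M)$.
\end{theorem}

The proof in \cite{Tak24}, also outlined in the survey \cite{Tak25}, takes place in the Heisenberg calculus.
It starts from the approximate Szeg\H{o} projection of Beals and Greiner \cite{BG}, constructs an approximate partial inverse of $P$, and compares the result with the spectral projections.
We replace all of this by the implication
\begin{equation}\label{eq:key}
P^2u\in H^s \quad\Longrightarrow\quad Pu\in H^{s+2}
\end{equation}
for distributions $u$, where $H^s$ is the ordinary Sobolev space.
Each theorem follows from \eqref{eq:key} in a few lines.
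To prove \eqref{eq:key}, we factor $P$ and remove the factors one at a time, using a single lemma on first-order operators.

That lemma is a form of classical estimates of H\"ormander \cite{Hor66} and Kohn \cite{Koh}, and we prove it in full.
The model for \eqref{eq:key} is Kohn's theorem that $\bar\partial_b$ is subelliptic on the range of $\bar\partial_b^*$.
The fact that $P$ factors through $\bar\partial_b$ is used in \cite{Tak24} as well.
For the Kohn Laplacian, the analogue of Theorem \ref{thm:spec} is due to Burns and Epstein \cite[Theorem 1.3]{BE}.

We also treat the \emph{Rossi sphere} $S^3_t$, where $t$ is real and $0<|t|<1$.
This is the unit sphere in $\C^2$ with the CR structure spanned by $Z_1+t\overline{Z_1}$ and the contact form $\theta$, where
\begin{equation}\label{eq:sphere}
Z_1=\bar w\frac{\partial}{\partial z}-\bar z\frac{\partial}{\partial w},
\qquad
\theta=\frac{i}{2}(z\,d\bar z+w\,d\bar w-\bar z\,dz-\bar w\,dw)|_{S^3}.
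\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{Tak24}}]\label{thm:rossi}
For $0<|t|<1$, the set of negative eigenvalues of the CR Paneitz operator $P(t)$ of $S^3_t$ is infinite.
\end{theorem}

Following \cite{ABRZ}, Takeuchi restricts $P(t)$ to finite-dimensional spaces of spherical harmonics.
He computes its pentadiagonal matrix and evaluates the leading minors by row reduction.
We keep his invariant subspaces but need no matrix entries, because a factorization of $P(t)$ gives the determinant directly.

Section \ref{sec:CR} fixes notation, and Section \ref{sec:micro} proves the lemma on first-order operators.
Section \ref{sec:proof} contains the proofs of \eqref{eq:key} and of Theorems \ref{thm:sa} and \ref{thm:spec}, and Section \ref{sec:rossi} that of Theorem \ref{thm:rossi}.
In Section \ref{sec:remarks} we add a short proof, with an explicit constant, of the recent theorem \cite{Tak26} that $P$ is bounded below.

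\section{CR manifolds}\label{sec:CR}

A \emph{pseudo-Hermitian three-manifold} consists of a smooth three-manifold $M$, a complex line bundle $T^{1,0}M\subset TM\otimes\C$ meeting its conjugate only in zero, and a real one-form $\theta$ annihilating $T^{1,0}M$, such that
\[
l_{1\ob}:=-i\,d\theta(Z_1,Z_{\ob})>0.
\]
Here $Z_1$ is any local frame of $T^{1,0}M$, and $Z_{\ob}=\overline{Z_1}$.
We assume throughout that $M$ is closed.
The inner product $(\cdot,\cdot)$, the norm $\|\cdot\|$, and formal adjoints refer to the volume form $\theta\wedge d\theta$.

Let $T$ be the Reeb vector field, and let $(\theta,\theta^1,\theta^{\ob})$ be dual to $(T,Z_1,Z_{\ob})$.
The Tanaka--Webster connection form ${\omega_1}^1$ and torsion $A$ are determined by
\begin{equation}\label{eq:structure}
d\theta^1=\theta^1\wedge{\omega_1}^1+{A^1}_{\ob}\,\theta\wedge\theta^{\ob},
\qquad
{\omega_1}^1+\overline{{\omega_1}^1}=d\log l_{1\ob}.
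\end{equation}
Subscripts denote covariant derivatives, and indices are moved with $l_{1\ob}$ and its inverse $l^{1\ob}$.
The \emph{Kohn Laplacian} is $\Box_bu=-l^{1\ob}u_{\ob1}$, and the \emph{CR Paneitz operator} is
\begin{equation}\label{eq:P}
Pu=\oBox_b\Box_bu+i(A^{\ob\ob}u_{\ob})_{,\ob}.
\end{equation}
We use the standard facts that $P$ commutes with complex conjugation and equals its formal adjoint \cite{GL,GG}.

In a frame with $l_{1\ob}=1$, integration by parts gives $\Box_b=Z_{\ob}^*Z_{\ob}$ and $\oBox_b=Z_1^*Z_1$.
The last term of \eqref{eq:P} is $DZ_{\ob}u$ for a first-order differential operator $D$.
So on the domain of the frame,
\begin{equation}\label{eq:factor}
P=\mathcal{C}Z_{\ob}=Z_{\ob}^*\,\mathcal{C}^*,
\qquad
\mathcal{C}:=Z_1^*Z_1Z_{\ob}^*+D,
\end{equation}
where the second expression for $P$ is the adjoint of the first.

\section{Microlocal regularity}\label{sec:micro}

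Let $H^s$ be the Sobolev space of order $s\in\R$ on $M$, with norm $\|\cdot\|_s$.
Let $\Psi^m$ be the space of ordinary pseudodifferential operators of order $m$, with symbols in $S^m_{1,0}$.
For $\rho\in T^*M\setminus0$, write $v\in H^s_\rho$ if $v$ is the sum of an element of $H^s$ and a distribution whose wave front set omits $\rho$.
We need only the following textbook facts; see \cite[Section 18.1]{Hor85} and \cite[Chapter II]{Tay}.

\begin{itemize}
\item Every distribution lies in some $H^s$. It lies in $H^s$ if and only if it lies in $H^s_\rho$ for all $\rho$.
\item Let $B\in\Psi^m$. If $v\in H^s_\rho$, then $Bv\in H^{s-m}_\rho$, and the converse holds when $B$ is elliptic at $\rho$. If $v\in H^s_\rho$ and $B$ is microsupported in a small enough conic neighborhood of $\rho$, then $Bv\in H^{s-m}$.
\item A bounded family in $\Psi^m$ is uniformly bounded from $H^s$ to $H^{s-m}$. Its products and commutators with a fixed element of $\Psi^{m'}$ are bounded in $\Psi^{m+m'}$ and $\Psi^{m+m'-1}$ respectively.
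\item There are smoothing operators $J_\varepsilon$, $0<\varepsilon\le1$, that are bounded in $\Psi^0$ and converge strongly to the identity on $L^2$ as $\varepsilon\to0$ (Friedrichs mollifiers).
\end{itemize}

\begin{lemma}\label{lem:first}
Let $L$ be a first-order scalar differential operator on $M$, and suppose that the principal symbol of the first-order operator $[L^*,L]$ is positive at $\rho$.
Then for every distribution $v$ and every $s\in\R$,
\[
L^*Lv\in H^{s-1/2}_\rho
\quad\Longrightarrow\quad
Lv\in H^s_\rho
\quad\Longrightarrow\quad
v\in H^{s+1/2}_\rho.
\]
\end{lemma}

\begin{proof}
Call the three conditions (a), (b), (c).
We assume (a) or (b) and prove both (b) and (c).
The assumption persists when $s$ is lowered, and $v\in H^{s-N/2}$ for some integer $N\geq 0$.
By induction in steps of $1/2$, we may therefore suppose that $v\in H^s_\rho$.
After subtracting a distribution whose wave front set omits $\rho$, we may suppose that $v\in H^s$.

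Choose an elliptic $\Lambda\in\Psi^{1/2}$ such that the principal symbol of
\[
R:=[L^*,L]-\Lambda^*\Lambda\in\Psi^1
\]
vanishes in a conic neighborhood of $\rho$.
Choose $B\in\Psi^s$ elliptic at $\rho$, with microsupport so small that $RB\in\Psi^s$, and that $BL^*Lv\in H^{-1/2}$ in case (a) or $BLv\in L^2$ in case (b).
Put $B_\varepsilon=J_\varepsilon B$ and $v_\varepsilon=B_\varepsilon v\in C^\infty(M)$.
The families $B_\varepsilon$ and $RB_\varepsilon=J_\varepsilon RB+[R,J_\varepsilon]B$ are bounded in $\Psi^s$, and so is each iterated commutator of $B_\varepsilon$ with $L$ and $L^*$.
Hence each of them sends $v$ to a bounded family in $L^2$.
The identity
\[
\|Lv_\varepsilon\|^2=\|L^*v_\varepsilon\|^2+\|\Lambda v_\varepsilon\|^2+(Rv_\varepsilon,v_\varepsilon)
\]
now gives, with constants independent of $\varepsilon$ here and below,
\begin{equation}\label{eq:basic}
\|L^*v_\varepsilon\|+\|v_\varepsilon\|_{1/2}\le C(\|Lv_\varepsilon\|+1).
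\end{equation}

We claim that $\|Lv_\varepsilon\|$ is bounded.
In case (b), this follows from $Lv_\varepsilon=B_\varepsilon Lv+[L,B_\varepsilon]v$.
In case (a), write
\[
L^*Lv_\varepsilon=B_\varepsilon L^*Lv+L^*[L,B_\varepsilon]v+L[L^*,B_\varepsilon]v+[[L^*,B_\varepsilon],L]v.
\]
Pairing with $v_\varepsilon$ and using \eqref{eq:basic}, we get
\[
\|Lv_\varepsilon\|^2
\le C'\bigl(\|v_\varepsilon\|_{1/2}+\|Lv_\varepsilon\|+\|L^*v_\varepsilon\|+1\bigr)
\le C''(\|Lv_\varepsilon\|+1),
\]
and the claim follows.

By \eqref{eq:basic}, $\|v_\varepsilon\|_{1/2}$ is bounded too.
Since $v_\varepsilon\to Bv$ in $L^2$, weak compactness gives $Bv\in H^{1/2}$ and $LBv\in L^2$, whence $BLv=LBv-[L,B]v\in L^2$.
As $B$ is elliptic at $\rho$, this proves (b) and (c).
\end{proof}

\section{Proof of Theorems \ref{thm:sa} and \ref{thm:spec}}\label{sec:proof}

We begin with \eqref{eq:key}.

\begin{proposition}\label{prop:key}
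Let $f=Pu$ for a distribution $u$, and let $s\in\R$.
If $Pf\in H^s$, then $f\in H^{s+2}$.
\end{proposition}

\begin{proof}
Fix $x\in M$ and $\rho\in T_x^*M\setminus0$.
We must show that $f\in H^{s+2}_\rho$.
Take a frame $Z_1$ with $l_{1\ob}=1$ near $x$, and extend $Z_1$ and $D$ to $M$ by a cutoff function.
The equations below hold near $x$, which is all we need.

The principal symbol of $P$ at $\rho$ is $|\rho(Z_1)|^4$.
Unless $\rho$ is a multiple of $\theta_x$, ellipticity gives $f\in H^{s+4}_\rho$.
Complex conjugation preserves the hypotheses and exchanges $H^{s+2}_\rho$ with $H^{s+2}_{-\rho}$.
It thus suffices to treat $\rho=\theta_x$.

Put $L=Z_{\ob}^*$.
Modulo terms of order zero, $L=-Z_1$ and $Z_1^*=-Z_{\ob}$, so both $[L^*,L]$ and $[Z_1^*,Z_1]$ agree with $[Z_1,Z_{\ob}]$.
Their principal symbol at $\rho$ is
\[
i\,\theta([Z_1,Z_{\ob}])=-i\,d\theta(Z_1,Z_{\ob})=1.
\]
Hence Lemma \ref{lem:first} applies to both $Z_1$ and $L$.

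Set $g=L^*f=Z_{\ob}f$.
The first factorization in \eqref{eq:factor} reads
\[
Z_1^*Z_1(Lg)=Pf-Dg.
\]
Suppose that $g\in H^r_\rho$ with $r\le s+1$.
Then the right side is in $H^{r-1}_\rho$.
The lemma for $Z_1$ gives $Lg\in H^r_\rho$, and the lemma for $L$ gives $g\in H^{r+1/2}_\rho$.
Starting from $r=s+1-N/2$ with $N$ a large integer, we arrive at $g\in H^{s+3/2}_\rho$.

By the second factorization in \eqref{eq:factor}, $f=Lv$ with $v=\mathcal{C}^*u$.
Thus $L^*Lv=g\in H^{s+3/2}_\rho$, and the lemma gives $f=Lv\in H^{s+2}_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sa}]
The operator $P$ is symmetric on $C^\infty(M)$, and its Hilbert space adjoint is $P$ on $\{u\in L^2 : Pu\in L^2\}$.
By von Neumann's criterion, we need only show that $f=0$ whenever $f\in L^2$ and $Pf=\pm if$ as distributions.
Such an $f$ equals $P(\mp if)$, so Proposition \ref{prop:key} shows that $f\in H^s$ implies $f\in H^{s+2}$.
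Hence $f$ is smooth.
Then $\pm i\|f\|^2=(Pf,f)$ is real, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $K\subset\R\setminus\{0\}$ be a compact interval, and let $V\subset L^2$ be the range of the spectral projection of $P$ for $K$.
Then $P$ maps $V$ bijectively onto itself.
By Proposition \ref{prop:key}, $V\subset H^s$ implies $V\subset H^{s+2}$, so $V\subset C^\infty(M)$.
Since $V$ is closed in $L^2$, the closed graph theorem shows that the inclusion of $V$ in $H^1$ is bounded.
By Rellich's theorem the closed unit ball of $V$ is compact, so $\dim V<\infty$.
As $K$ is arbitrary, the theorem follows.
\end{proof}

\section{CR Paneitz operator on the Rossi sphere}\label{sec:rossi}

In this section $Z_1$ and $\theta$ are as in \eqref{eq:sphere}, and
\[
W=Z_1+tZ_{\ob},\qquad \oW=tZ_1+Z_{\ob}.
\]

\subsection{A factorization}

The form $\theta^1=(w\,dz-z\,dw)|_{S^3}$ is dual to $Z_1$ and satisfies $d\theta=i\,\theta^1\wedge\theta^{\ob}$ and $d\theta^1=2i\,\theta\wedge\theta^1$.
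On $S^3_t$, the form dual to $W$ is $\eta=(\theta^1-t\theta^{\ob})/(1-t^2)$.
Substituting $\theta^1=\eta+t\bar\eta$ gives
\[
d\theta=i(1-t^2)\,\eta\wedge\bar\eta,
\qquad
d\eta=\frac{2i}{1-t^2}\,\theta\wedge\bigl((1+t^2)\eta+2t\bar\eta\bigr).
\]
Comparing with \eqref{eq:structure}, we find in the frame $W$, as in \cite{CCY},
\[
l_{1\ob}=1-t^2,
\qquad
{\omega_1}^1=-2i\,\frac{1+t^2}{1-t^2}\,\theta,
\qquad
iA^{\ob\ob}=\frac{4t}{(1-t^2)^2}.
\]
Since ${\omega_1}^1$ is a multiple of $\theta$, the covariant derivatives in \eqref{eq:P} are just $W$ and $\oW$.
In particular $(1-t^2)\Box_b=-W\oW$, and
\begin{equation}\label{eq:rossi}
(1-t^2)^2P(t)=\oW WW\oW+4t\oW^2=\oW(W^2+4t)\oW.
\end{equation}

\subsection{Polynomials of odd degree}

Put $x=z$ and $y=\bar w$, so that
\begin{equation}\label{eq:xy}
Z_1x=y,\qquad Z_1y=0,\qquad Z_{\ob}x=0,\qquad Z_{\ob}y=-x.
\end{equation}
The monomials $x^ay^b$ are mutually orthogonal on $S^3$, as one sees by rotating $z$ and $w$ separately.
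For $k\ge1$, let $V_k^+$ and $V_k^-$ be the spans of the monomials of degree $a+b=2k-1$ with $b$ even and with $b$ odd, respectively.
Both spaces have dimension $k$.

\begin{lemma}\label{lem:eigen}
Let $X=\alpha Z_1+\beta Z_{\ob}$ with constants $\alpha,\beta\ne0$.
Then $X$ maps $V_k^\pm$ to $V_k^\mp$.
On each of these spaces, the eigenvalues of $X^2$ are the $k$ numbers $-\alpha\beta m^2$, $m=1,3,\dots,2k-1$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:xy}.
Choose $\tau\in\C$ with $\tau^2=-\alpha\beta$.
Then $X(\alpha y\pm\tau x)=\pm\tau(\alpha y\pm\tau x)$.
For $a+b=2k-1$ and $a-b=m$, the polynomial
\[
e=(\alpha y+\tau x)^a(\alpha y-\tau x)^b
\]
therefore satisfies $X^2e=-\alpha\beta m^2e$.
So do its components in $V_k^+$ and $V_k^-$, because $X^2$ preserves both spaces.
Neither component is zero, since both $x^{2k-1}$ and $y^{2k-1}$ occur in $e$.
We have found $k$ distinct eigenvalues on each space, and there can be no others.
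\end{proof}

\subsection{Negative eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:rossi}]
Lemma \ref{lem:eigen} applies to $W$ and to $\oW$, with $\alpha\beta=t$ in both cases.
By \eqref{eq:rossi}, $P(t)$ preserves $V_k^+$, and
\begin{align*}
\det\bigl((1-t^2)^2P(t)|_{V_k^+}\bigr)
&=\det\bigl(\oW^2|_{V_k^+}\bigr)\,\det\bigl((W^2+4t)|_{V_k^-}\bigr)\\
&=\prod_{m=1,3,\dots,2k-1}t^2m^2(m^2-4).
\end{align*}
The factor with $m=1$ is negative and all the others are positive.
The symmetric operator $P(t)|_{V_k^+}$ thus has a negative eigenvalue for every $k$.
The spaces $V_k^+$ are mutually orthogonal, and each negative eigenvalue has finite multiplicity by Theorem \ref{thm:spec}.
Hence infinitely many distinct negative eigenvalues occur.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Besides the three theorems above, \cite{Tak24} shows that the spectral projection of $P$ for $[-\lambda,\lambda]$, $\lambda>0$, is a Heisenberg pseudodifferential operator.
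Our argument neither uses nor recovers this description.
Takeuchi \cite[Theorem 1.2]{Tak26} has combined it with a square-root construction on the Heisenberg group to prove that $P$ is bounded below.
That result, however, also follows directly from Theorem \ref{thm:spec}.

\begin{proposition}
Let $a=\max_M(A_{11}A^{11})^{1/2}$.
Then $\Spec P\subset[-a^2/4,\infty)$.
\end{proposition}

\begin{proof}
Let $0\ne\mu\in\Spec P$.
By Theorem \ref{thm:spec}, $Pu=\mu u$ for some smooth $u\ne0$.
We compute in frames with $l_{1\ob}=1$; the integrands below do not depend on the choice.
Put $h=\Box_bu$.
Pairing the eigenvalue equation with $h$ and integrating by parts in \eqref{eq:P}, we obtain
\begin{align*}
\mu\|u_{\ob}\|^2=(Pu,h)
&=\|h_1\|^2-i\int_MA^{\ob\ob}u_{\ob}\,\overline{h_1}\;\theta\wedge d\theta\\
&\ge\|h_1\|^2-a\|u_{\ob}\|\,\|h_1\|
\ge-\frac{a^2}{4}\|u_{\ob}\|^2.
\end{align*}
Here $\|u_{\ob}\|\ne0$, since otherwise $Pu=0$ by \eqref{eq:factor}.
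\end{proof}

On the Rossi sphere $a=4|t|/(1-t^2)$, so the negative eigenvalues of $P(t)$ lie in $[-4t^2/(1-t^2)^2,0)$.
By Theorems \ref{thm:spec} and \ref{thm:rossi}, they accumulate at $0$ and nowhere else, and the range of $P(t)$ is not closed.
These conclusions were first obtained in \cite[Section 7]{Tak26}.

\end{document}
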